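\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema*}{Theorem A}
\newtheorem*{theoremb*}{Theorem B}
\newtheorem*{theoremc*}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The $\beta_p$ coefficients that determine rectifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolsa proved that the square function of the $\beta_p$ coefficients characterizes rectifiability only when $p=2$. We show that for $p\neq2$ no other condition on the size of these coefficients can replace it: in every dimension and codimension there are a rectifiable set and a purely unrectifiable set, of finite positive measure, whose $\beta_p$ coefficients are comparable at all points and scales. We also find the exact rates of decay that force or exclude rectifiability. In the positive direction, we prove that $\beta_p^2+\beta_s^s$ can take the place of $\beta_2^2$ in the theorems of Azzam--Tolsa and Edelen--Naber--Valtorta whenever $0<p\leq2\leq s<\infty$. These are the only cases: a family of exponents determines rectifiability if and only if its convex hull contains $2$.
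\end{abstract}

\maketitle

\section{Introduction}

Fix integers $1\leq n<d$. A Radon measure $\mu$ in $\R^d$ is $n$-rectifiable if $\mu\ll\HH^n$ and $\mu$ is carried by countably many Lipschitz images of $\R^n$. By an $n$-set we mean a Borel set $E\subset\R^d$ with $0<\HH^n(E)<\infty$. It is $n$-rectifiable if $\HH^n|_E$ is, and purely $n$-unrectifiable if it contains no $n$-rectifiable $n$-set. We write $\Theta^{n,*}(x,\mu)$ and $\Theta^n_*(x,\mu)$ for the upper and lower limits of $(2r)^{-n}\mu(B(x,r))$ as $r\to0$. All balls are closed.

Following Jones \cite{Jones} and David and Semmes \cite{DS}, the flatness of $\mu$ in a ball is measured by
$$\beta_{\mu,p}(x,r)=\inf_L\left(\frac1{r^n}\int_{B(x,r)}\left(\frac{\dist(y,L)}r\right)^pd\mu(y)\right)^{1/p},\qquad 0<p<\infty,$$
where $L$ runs over the affine $n$-planes. For $\mu=\HH^n|_E$ we write $\beta_{E,p}$. When $p=2$ these coefficients describe rectifiability completely.

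\begin{theorema*}
Let $\mu$ be a Radon measure in $\R^d$ such that
\begin{equation}\label{eqdens}
\Theta^{n,*}(x,\mu)>0\quad\text{and}\quad\Theta^n_*(x,\mu)<\infty\quad\text{for $\mu$-a.e.\ $x$.}
\end{equation}
Then $\mu$ is $n$-rectifiable if and only if $\int_0^1\beta_{\mu,2}(x,r)^2\frac{dr}r<\infty$ for $\mu$-a.e.\ $x$.
\end{theorema*}

The necessity is due to Tolsa \cite{TolsaI}. The sufficiency was proved by Azzam and Tolsa \cite{AT} for measures with finite upper density, which covers all $n$-sets, and by Edelen, Naber and Valtorta \cite{ENV} under \eqref{eqdens}.

In the theory of uniform rectifiability there is a whole range of admissible exponents $p$ \cite{DS}. Part of this freedom survives when the lower density is positive, by work of Pajot and of Badger and Schul.

\begin{theoremb*}[\cite{Pajot}, \cite{BS}]
If $0<\Theta^n_*(x,\mu)\leq\Theta^{n,*}(x,\mu)<\infty$ and $\int_0^1\beta_{\mu,1}(x,r)^2\frac{dr}r<\infty$ for $\mu$-a.e.\ $x$, then $\mu$ is $n$-rectifiable.
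\end{theoremb*}

Tolsa discovered that it is lost for general sets.

\begin{theoremc*}[\cite{Tolsa}]
Let $n=1$, $d=2$. There is a purely $1$-unrectifiable $1$-set $F$ such that $\int_0^1\beta_{F,p}(x,r)^2\frac{dr}r<\infty$ a.e.\ on $F$ for $1\leq p<2$. There is a $1$-rectifiable $1$-set $E$ such that $\int_0^1\beta_{E,p}(x,r)^2\frac{dr}r=\infty$ a.e.\ on $E$ for $p>2$.
\end{theoremc*}

Theorem C rules out one particular condition. It leaves open the possibility that rectifiability is detected by another power of $\beta_p$, by a condition of a different form, or by several exponents used together. In this paper we settle these questions. For a single exponent the answer is negative in a strong sense.

\begin{theorem}\label{teotwins}
Let $0<p<\infty$, $p\neq2$. There are compact $n$-sets $E,F\subset\R^d$, with $E$ $n$-rectifiable and $F$ purely $n$-unrectifiable, such that
$$\beta_{E,p}(x,r)\approx\beta_{F,p}(y,r)\quad\text{for all $x\in E$, $y\in F$, $0<r\leq1$.}$$
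\end{theorem}

One can say exactly which rates of decay are ambiguous. A \emph{gauge} is a nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(0+)=0$. Put $p_-=\min(p,2)$ and $p_+=\max(p,2)$.

\begin{theorem}\label{teorates}
Let $0<p<\infty$ and let $\omega$ be a gauge.
\begin{itemize}
\item[(a)] If $\int_0^1\omega(r)^{p_-}\frac{dr}r<\infty$, every $n$-set $E$ with $\beta_{E,p}(x,r)=O(\omega(r))$ for a.e.\ $x\in E$ is $n$-rectifiable. Otherwise, there is a compact purely $n$-unrectifiable $n$-set $F$ with $\beta_{F,p}(x,r)\lesssim\omega(r)$ for all $x\in F$, $0<r\leq1$.
\item[(b)] If $\int_0^1\omega(r)^{p_+}\frac{dr}r=\infty$, every $n$-rectifiable $n$-set $E$ has $\liminf_{r\to0}\beta_{E,p}(x,r)/\omega(r)=0$ for a.e.\ $x\in E$. Otherwise, there is a compact $n$-rectifiable $n$-set $E$ with $\beta_{E,p}(x,r)\gtrsim\omega(r)$ for all $x\in E$, $0<r\leq1$.
\end{itemize}
If $\omega(r)\lesssim\omega(r^2)$, both examples can be chosen with $\beta_p(x,r)\approx\omega(r)$ at all their points, for $0<r\leq 1$.
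\end{theorem}

\begin{corollary}\label{coro}
Let $0<p<\infty$ and let $\Psi:[0,\infty)\to[0,\infty)$ be nondecreasing. In the class of $n$-sets, the condition
$$\int_0^1\Psi(\beta_{E,p}(x,r))\,\frac{dr}r<\infty\quad\text{for $\HH^n$-a.e.\ $x\in E$}$$
is sufficient for $n$-rectifiability if and only if $\liminf_{t\to0}\Psi(t)/t^{p_-}>0$, and it is necessary if and only if $\limsup_{t\to0}\Psi(t)/t^{p_+}<\infty$.
\end{corollary}

The content of the last two statements lies in the examples. Their positive halves follow from Theorem A and known elementary inequalities (see \cite[Lemma 2.6]{DI}). In the parabolic setting, Koirala \cite{Koirala} has recently announced the corresponding classification for the two functions $\Psi(t)=t^2$ and $\Psi(t)=t^p$.

Our next theorem shows that very little has to be added to the square function of $\beta_p$, $p<2$, to obtain a characterization.

\begin{theorem}\label{teopos}
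Let $0<p\leq2$ and let $\mu$ be a Radon measure in $\R^d$ satisfying \eqref{eqdens}. Suppose that for $\mu$-a.e.\ $x$
\begin{equation}\label{eqsq}
\int_0^1\beta_{\mu,p}(x,r)^2\,\frac{dr}r<\infty
\end{equation}
and at least one of the following holds:
\begin{itemize}
\item[(i)] $\int_0^1\beta_{\mu,s}(x,r)^s\frac{dr}r<\infty$ for some $s\in[2,\infty)$;
\item[(ii)] $\limsup_{r\to0}\mu(B(x,2r))/\mu(B(x,r))<\infty$;
\item[(iii)] $\Theta^n_*(x,\mu)>0$;
\item[(iv)] $\inf_{L\ni x}r^{-n-1}\int_{B(x,r)}\dist(y,L)\,d\mu(y)\to0$ as $r\to0$, the infimum being over $n$-planes through $x$.
\end{itemize}
Then $\mu$ is $n$-rectifiable. Conversely, an $n$-rectifiable measure satisfies \eqref{eqsq}, {\rm(i)} for every $s\geq2$, and {\rm(ii)--(iv)}, almost everywhere.
\end{theorem}

In particular, under \eqref{eqdens} and for any $0<p\leq2\leq s<\infty$, the measure $\mu$ is $n$-rectifiable if and only if
\begin{equation}\label{eqtwo}
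\int_0^1\bigl(\beta_{\mu,p}(x,r)^2+\beta_{\mu,s}(x,r)^s\bigr)\frac{dr}r<\infty\quad\text{for $\mu$-a.e.\ $x$.}
\end{equation}
Theorem A is the case $p=s=2$, and at points of finite upper density the integrand in \eqref{eqtwo} is at most a multiple of $\beta_{\mu,2}^2$. Alternative (iii) contains Theorem B. Alternative (ii) shows that the failure of doubling in the first example of Theorem C cannot be avoided.

So two exponents which are each insufficient may succeed together. To describe all such combinations, call two Borel functions $b,b':(0,1]\to[0,\infty)$ equivalent if there are $C,\lambda\geq1$ such that $b(r)\leq Cb'(\lambda r)$ and $b'(r)\leq Cb(\lambda r)$ for all small $r$. This is the ambiguity that appears, for instance, on replacing balls by cubes. For $\PP\subset(0,\infty)$, the \emph{$\PP$-profile} of $E$ at $x$ is the family of equivalence classes of $\beta_{E,p}(x,\cdot)$, $p\in\PP$. We say that $\PP$ \emph{determines $n$-rectifiability} if there is a collection $\CC$ of profiles such that an $n$-set is $n$-rectifiable precisely when its $\PP$-profile belongs to $\CC$ at almost all of its points. Nothing else is assumed about $\CC$.

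\begin{theorem}\label{teofam}
A nonempty set $\PP\subset(0,\infty)$ determines $n$-rectifiability if and only if there are $p,s\in\PP$ with $p\leq2\leq s$.
\end{theorem}

In Section \ref{sec2} we construct two families of planar Cantor sets. The first develops Tolsa's idea of moving a small part of the mass to a parallel line. Here this is done at every scale, and the amount moved from a square does not depend on the mass of the square, which gives two-sided estimates at every point. The second family is a variant of an example of David and Semmes \cite[Chapter 20]{DS}. Section \ref{sec3} deduces Theorems \ref{teotwins} and \ref{teorates}, and Section \ref{sec4} contains the examples for Theorem \ref{teofam}. Theorem \ref{teopos} is proved in Section \ref{sec5}. Its sufficiency part does not use Theorem A. It combines a Lipschitz graph construction in the manner of \cite{DS} and \cite{Leger} with the distinction between good and bad balls and the iteration scheme of \cite{ENV}. We do not consider the coefficients normalized by $\mu(B(x,r))$, which are also studied in \cite{Tolsa}.

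\section{Two families of Cantor sets}\label{sec2}

We first record some facts valid in all dimensions. A plane which misses $B(x,r)$ gets closer to every point of the ball when it is translated towards $x$ until it touches the ball. Hence the infimum defining $\beta_{\mu,p}(x,r)$ is attained by a plane meeting $B(x,r)$. Together with H\"older's inequality this gives, for $p\leq s$,
\begin{equation}\label{eqcomp}
\beta_{\mu,s}(x,r)^s\leq2^{s-p}\beta_{\mu,p}(x,r)^p,\qquad
\beta_{\mu,p}(x,r)\leq\Bigl(\frac{\mu(B(x,r))}{r^n}\Bigr)^{\frac1p-\frac1s}\beta_{\mu,s}(x,r).
\end{equation}
Also,
\begin{equation}\label{eqmono}
\beta_{\mu,p}(y,t)^p\leq(r/t)^{n+p}\beta_{\mu,p}(x,r)^p\quad\text{if }B(y,t)\subset B(x,r).
\end{equation}
In the rest of this section $n=1$ and $d=2$. Implicit constants may depend on $p$.

\begin{proposition}\label{propsq}
For every gauge $a$ there is a compact $1$-set $K\subset\R^2$ such that
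$$a(r/1000)\lesssim\beta_{K,p}(x,r)^p\lesssim a(r)\quad\text{for all }x\in K,\ 0<r\leq1,\ 0<p<\infty.$$
It is $1$-rectifiable if $\int_0^1a(r)\frac{dr}r<\infty$, and purely $1$-unrectifiable otherwise.
\end{proposition}

\begin{proof}
For $k\geq0$, let $a_k$ be the largest integer power of $10$ not exceeding $a(10^{-k-1})$, and let $u_k=10^{-k-1}a_k$. Then $u_k$ is an integer multiple of $10u_{k+1}$, and $\sum a_k<\infty$ if and only if $\int_0^1a(r)\frac{dr}r<\infty$.

We define families $\QQ_k$ of closed squares of side $10^{-k}$. Each $Q\in\QQ_k$ has a mass $m(Q)\leq10^{-k}$ which is a positive integer multiple of $10u_k$. Start with $Q_0=[0,1]^2$ and $m(Q_0)=1$. Divide $Q\in\QQ_k$ into $100$ equal squares, labeled by column and row $(i,j)\in\{0,\dots,9\}^2$. Give mass $u_k$ to each of $(0,5)$ and $(9,5)$, which we call \emph{satellites}. Distribute the remaining mass $m(Q)-2u_k\geq8u_k$ among $(0,0),(1,0),\dots$, filling each square up to $10^{-k-1}$ before passing to the next. The squares with positive mass are the children of $Q$, and all such children form $\QQ_{k+1}$. Their masses are multiples of $u_k$, so the construction continues.

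The masses define a probability on the compact space of chains $Q_0\supset Q_1\supset\cdots$ with $Q_k\in\QQ_k$. Each chain shrinks to a point. Let $K$ be the set of these points and $\mu$ the image of the probability.

The bottom sides of the squares of $\QQ_k$ lie at heights in $5\cdot10^{-k}\Z$. Therefore
\begin{equation}\label{eqrow}
\text{a ball of radius $\leq10^{-k}$ meets at most four squares of $\QQ_k$, all in one row.}
\end{equation}
In particular $\mu(B(x,r))\lesssim r$, and so $\mu\lesssim\HH^1|_K$.

For $Q\in\QQ_k$ and $j\geq k$, let $N_j(Q)$ be the number of descendants of $Q$ in $\QQ_j$. A square $Q'\in\QQ_j$ has at most $10^{j+1}m(Q')+3$ children. Thus $N_{j+1}(Q)\leq10^{j+1}m(Q)+3N_j(Q)$, and by induction
\begin{equation}\label{eqcount}
N_j(Q)\leq2\cdot10^jm(Q)+3^{j-k}\leq3\cdot10^{j-k}.
\end{equation}
Letting $j\to\infty$ in the first inequality, we see that the limits of the chains through $Q$ form a set of length $\lesssim m(Q)$. Summing over the maximal squares contained in an open set $U$ gives $\HH^1(K\cap U)\lesssim\mu(U)$. Hence $\mu\approx\HH^1|_K$, and we may estimate $\beta_{\mu,p}$ instead of $\beta_{K,p}$.

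Let $x\in K$ and $10^{-k-1}<r\leq10^{-k}$. By \eqref{eqrow}, the squares $Q\in\QQ_k$ meeting $B(x,r)$ have their bottom sides on one line $L$. Consider the chains through such a $Q$. Those with no satellite after $Q$ end on $L$. Those whose first satellite after $Q$ is in $\QQ_{j+1}$ end within $10^{-j}$ of $L$, and their probability is at most $2u_jN_j(Q)\leq10^{-k}a_k$. So
$$\beta_{\mu,p}(x,r)^p\lesssim a_k\sum_{j\geq k}10^{-(j-k)p}\lesssim a(r).$$
On the other hand, $B(x,r)$ contains a square of $\QQ_{k+2}$. Its children $(0,0)$, $(0,5)$, $(9,5)$ have mass at least $u_{k+2}$ each, and every line is at distance $\gtrsim r$ from one of them. Hence $\beta_{\mu,p}(x,r)^p\gtrsim a_{k+2}\gtrsim a(r/1000)$.

By \eqref{eqcount}, the probability that $Q_{k+1}$ is a satellite is at most $a_k$. If $\sum a_k<\infty$, almost every chain has finitely many satellites. Then $\mu$ is carried by countably many horizontal lines.

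Suppose that $\sum a_k=\infty$. Given $Q_k$, the conditional probability that $Q_{k+1}$ is a satellite is $2u_k/m(Q_k)\geq a_k/5$. So almost every chain has infinitely many satellites. If $Q_{k+1}$ is a satellite, so are all the squares of $\QQ_{k+1}$ in its row, and by \eqref{eqrow} the limit $x$ of the chain satisfies $\mu(B(x,10^{-k-1}))\leq4a_k10^{-k-1}$. Thus $\Theta^1_*(x,\mu)=0$ a.e. Since rectifiable sets have positive density a.e.\ \cite[Theorem 16.2]{Mattila}, $K$ is purely $1$-unrectifiable.
\end{proof}

\begin{proposition}\label{proptr}
For every gauge $\omega$ there is a compact $1$-set $K\subset\R^2$ with the following properties. For all $x\in K$ and $0<r\leq1$, the set $K\cap B(x,r)$ has length $\approx r$ and lies within $\omega(r)r/10$ of a line through $x$, and
$$\omega(r^2/1600)\lesssim\beta_{K,p}(x,r)\lesssim\omega(r)\quad\text{for }0<p<\infty.$$
The set $K$ is $1$-rectifiable if $\int_0^1\omega(r)^2\frac{dr}r<\infty$, and purely $1$-unrectifiable otherwise.
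\end{proposition}

\begin{proof}
Put $\theta_k=\omega(4^{-k}/400)/100$, $\ell_0=1$ and $\ell_{k+1}=\frac12(1-2^{-k}/100)\ell_k$, so that $2^{-k-1}\leq\ell_k\leq2^{-k}$. The triangles of generation $k$ will be closed isosceles triangles with base of length $\ell_k$ and base angles $\theta_k$. There is one of generation $0$. A triangle $T$ of generation $k$, with base $[v,w]$ and apex $\xi$, has two children $T_v,T_w$. The base of $T_v$ is the segment $[v,v']\subset[v,\xi]$ of length $\ell_{k+1}$, and $T_v$ lies on the same side of it as $T$. The child $T_w$ is symmetric to $T_v$. Since $\theta_{k+1}\leq\theta_k$, we have $T_v\subset T\cap B(v,\ell_{k+1})$, and hence
\begin{equation}\label{eqgap}
\dist(T_v,T_w)\geq\ell_k-2\ell_{k+1}\geq4^{-k}/200.
\end{equation}
Further, $T_v$ lies in an isosceles triangle with base $[v,\xi]$ and base angles $\theta_{k+1}$. So for $y\in T_v$ and $z\in T_w$,
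\begin{equation}\label{eqangle}
\text{$\xi-y$, $z-\xi$ and $z-y$ form angles at most $2\theta_k$ with $w-v$.}
\end{equation}
As the angles $y\xi z$ and $yv'\xi$ are not acute, also
\begin{equation}\label{eqvertex}
|y-v'|\leq|y-\xi|\leq|y-z|.
\end{equation}
Let $K$ be the resulting Cantor set, and let $\mu$ give mass $2^{-k}$ to each triangle of generation $k$. The endpoints of all the bases belong to $K$. Clearly $\mu(B(x,r))\gtrsim r$ for $x\in K$ and $r\leq1$.

Fix such $x$ and $r$. Let $T$ be the smallest triangle containing $K\cap B(x,r)$, and $k$ its generation. Both children meet $K\cap B(x,r)$, so \eqref{eqgap} gives $\theta_k\leq\omega(r)/100$. Each point of $K\cap B(x,r)$ is joined to $x$ by at most two chords of this set going from one child to the other. By \eqref{eqangle}, $K\cap B(x,r)$ lies within $6\theta_kr$ of the line through $x$ parallel to $[v,w]$.

By \eqref{eqvertex}, $T_v\cap B(x,r)\subset B(v',2r)$. If $v'$ is a base vertex of a triangle of generation $i$, it is a base vertex of one child and is at distance more than $\ell_i/2$ from the other. Hence $K\cap T_v\cap B(v',2r)$ lies in a single triangle of generation $j$, where $j\geq k+1$ is the first index with $\ell_j\leq4r$. The same argument applies to $T_w$, and so $\mu(B(x,r))\leq16r$. It follows that $\mu\approx\HH^1|_K$ and $\beta_{K,p}(x,r)\lesssim\omega(r)$.

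For the lower bound, take $j$ with $r/2<2^{-j}\leq r$, and let now $T\subset B(x,r)$ be the triangle of generation $j$ containing $x$. Let $S_1,S_2,S_3$ be the triangles of generation $j+5$ containing $v,w,v'$, respectively. Use affine coordinates in which $v=(0,0)$, $w=(1,0)$, $\xi=(\frac12,\frac12)$. Then $S_1\subset[0,\frac1{32}]^2$, $S_2\subset[\frac{31}{32},1]\times[0,\frac1{32}]$, and by \eqref{eqangle}, $S_3\subset[0.45,0.5]\times[0.35,0.5]$. Thus any three points $z_i\in S_i$ span a triangle of Euclidean area $\gtrsim\theta_jr^2$. Consequently every line is at distance $\gtrsim\theta_jr$ from one of the $S_i$. Since $\mu(S_i)\approx r$, we get $\beta_{K,p}(x,r)\gtrsim\theta_j\gtrsim\omega(r^2/1600)$.

If $\int_0^1\omega(r)^2\frac{dr}r<\infty$, then $K$ is rectifiable by Theorem A. Otherwise $\sum\theta_k^2=\infty$. From generation $k$ to generation $k+1$, the base of the triangle containing $x$ turns by $\pm\theta_k$, and the signs are independent and symmetric under $\mu$. Hence, for $\mu$-a.e.\ $x$, the directions of these bases do not converge. But at almost every point $x$ of a rectifiable subset of $K$, the set $K$ has an approximate tangent line \cite[Theorems 6.2 and 15.19]{Mattila}. The lower bound for $\mu$ on balls then forces $K\cap B(x,r)$ to lie within $o(r)$ of that line, so the directions converge. Therefore $K$ is purely $1$-unrectifiable.
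\end{proof}

\section{Proof of Theorems \ref{teotwins} and \ref{teorates}}\label{sec3}

The next lemma transfers planar examples to all dimensions.

\begin{lemma}\label{lemprod}
Let $K\subset\R^2$ be a compact $1$-set and $K^*=K\times[0,1]^{n-1}\subset\R^{n+1}\subset\R^d$. Then $\HH^n|_{K^*}\approx\HH^1|_K\times\mathcal L^{n-1}|_{[0,1]^{n-1}}$. The set $K^*$ is rectifiable, or purely unrectifiable, exactly when $K$ is. For $x=(x',x'')\in K^*$ and $0<r\leq1$,
$$\beta_{K,p}(x',r/2)\lesssim\beta_{K^*,p}(x,r)\lesssim\beta_{K,p}(x',r),$$
where the coefficients of $K$ are one-dimensional and those of $K^*$ are $n$-dimensional.
\end{lemma}

\begin{proof}
The comparison of measures is the standard estimate $\HH^n(A\times A')\approx\HH^1(A)\mathcal L^{n-1}(A')$ \cite[2.10.45]{Federer}. The product of a rectifiable subset of $K$ with the cube is $n$-rectifiable. Conversely, almost all slices $\{x''=\text{const}\}$ of an $n$-rectifiable $n$-set are $1$-rectifiable \cite[3.2.22]{Federer}. With Fubini's theorem this gives the second assertion.

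The upper bound follows by testing with planes $L\times\R^{n-1}$. For the lower bound, let $L$ be any $n$-plane in $\R^d$. There is a unit vector $e=(e',e'')\in\R^2\times\R^{n-1}$ orthogonal to $L$, so $\dist(y,L)\geq|e'\cdot y'+e''\cdot y''-c|$ on $K^*$ for some $c$. Integrate the $p$-th power over $|y'-x'|\leq r/2$, $|y''-x''|\leq r/2$. If $|e'|\geq1/2$, integrating first in $y'$ gives $\gtrsim r^{n+p}\beta_{K,p}(x',r/2)^p$. If $|e''|\geq1/2$, integrating first in $y''$ gives
$$\gtrsim r^{n-1+p}\,\HH^1(K\cap B(x',r/2))\gtrsim r^{n+p}\beta_{K,p}(x',r/2)^p.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{teorates}]
At a.e.\ point $x$ of an $n$-set $E$, the ratio $r^{-n}\HH^n(E\cap B(x,r))$ is bounded. So $\beta_{E,p}(x,\cdot)$ is bounded and, by \eqref{eqcomp},
\begin{equation}\label{eqsand}
\beta_{E,p}(x,r)^{p_+}\lesssim_x\beta_{E,2}(x,r)^2\lesssim_x\beta_{E,p}(x,r)^{p_-}.
\end{equation}
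The first assertions in (a) and (b) now follow from Theorem A.

Apply Lemma \ref{lemprod} to the sets in Proposition \ref{propsq}, with $a=\omega^p$, and in Proposition \ref{proptr}. We obtain two compact $n$-sets which both satisfy
\begin{equation}\label{eqboth}
\omega(cr^2)\lesssim\beta_p(x,r)\lesssim\omega(r)
\end{equation}
at all their points, for $0<r\leq1$ and an absolute constant $c>0$. The first is rectifiable or purely unrectifiable according as $\int_0^1\omega^p\frac{dr}r$ is finite or not. The same holds for the second with $\int_0^1\omega^2\frac{dr}r$. This proves (a). For (b), use instead the gauge $\omega(\min(1,\sqrt{r/c}))$, which does not change the convergence of either integral. If $\omega(r)\lesssim\omega(r^2)$, no change is needed, as the two sides of \eqref{eqboth} are then comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teotwins}]
Apply Theorem \ref{teorates} to $\omega(r)=(\log(e/r))^{-1/q}$, with $p_-<q<p_+$.
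\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The two ``if'' statements follow from \eqref{eqsand} and Theorem A.

Let $q=p_-$ and suppose that $\Psi(t_i)\leq4^{-i}t_i^q$ for some $1\geq t_i\downarrow0$. Split $(0,1]$, from right to left, into intervals $I_i$ with $\int_{I_i}\frac{dr}r=2^it_i^{-q}$, and set $\omega=2^{-i/q}t_i$ on $I_i$. Then $\int_0^1\omega^q\frac{dr}r=\infty$. For large $i$, the set $F$ of Theorem \ref{teorates}(a) has $\beta_{F,p}\leq t_i$ on $I_i$, whence $\int_{I_i}\Psi(\beta_{F,p})\frac{dr}r\leq2^{-i}$. So the condition is not sufficient.

Let $q=p_+$ and suppose that $\Psi(t_i)\geq4^it_i^q$ for some $t_i\downarrow0$. We may assume that $4^it_i^q\leq1$ and that $2^{i/q}t_i$ decreases. Now take $\int_{I_i}\frac{dr}r=4^{-i}t_i^{-q}$ and $\omega=2^{i/q}t_i$ on $I_i$, so that $\int_0^1\omega^q\frac{dr}r<\infty$. For large $i$, the set $E$ of Theorem \ref{teorates}(b) has $\beta_{E,p}\geq t_i$ on $I_i$, whence $\int_{I_i}\Psi(\beta_{E,p})\frac{dr}r\geq1$. So the condition is not necessary.
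\end{proof}

\begin{remark}
The sets in Proposition \ref{propsq} do not depend on $p$. Write $\Lambda(r)=e+\log(1/r)$. The gauge $a=1/\Lambda$ gives a purely unrectifiable set on which $\int_0^1\beta_p^q\frac{dr}r$ is bounded whenever $q>p$. The gauge $a=1/(\Lambda\log^2\Lambda)$ gives a rectifiable set on which this integral diverges everywhere whenever $q<p$. Theorem C corresponds to $q=2$.
\end{remark}

\section{The counterexamples involving several exponents}\label{sec4}

The ``if'' part of Theorem \ref{teofam} follows from Theorem \ref{teopos}, because the convergence of the integral in \eqref{eqtwo} depends only on the profile. Here we prove the converse. We must treat $\PP\subset(2,\infty)$ and $\PP\subset(0,2)$. In each case we construct a compact set which is not rectifiable, although its profile at almost every point must belong to any collection $\CC$ that accepts all rectifiable sets. Lemma \ref{lemprod} preserves profiles and null sets, so we work with $n=1$, $d=2$.

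Both cases use the following operation on a compact set $S\subset\R^2$ and a gauge $\gamma$. Consider the dyadic Whitney squares $W$ of $\R^2\setminus S$, with $\diam W\leq\dist(W,S)\leq4\diam W$, whose side $\ell$ is at most $1$. Inside each one, place three horizontal segments of length $\ell\gamma(\ell)/100$, centered at the points with relative coordinates $(\frac14,\frac14)$, $(\frac34,\frac14)$, $(\frac14,\frac34)$. Let $S^\gamma$ be the compact set formed by $S$ and these segments. At the points of $S^\gamma\setminus S$ its profile is that of a segment.

Say that $S$ is porous at $x\in S$ if, for some $c>0$ and all small $r$, the ball $B(x,r/2)$ contains a point at distance at least $cr$ from $S$. Then $B(x,r)$ contains a Whitney square of side $\approx r$, and each line is at distance $\gtrsim r$ from one of its three segments. Our gauges will satisfy $\gamma(r/2)\approx\gamma(r)$, so at such points
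\begin{equation}\label{eqdust}
\beta_{S^\gamma,p}(x,r)^p\gtrsim\gamma(r)\quad\text{for small }r.
\end{equation}

\subsection{Exponents larger than $2$}
Let $S$ be the purely unrectifiable set of Proposition \ref{proptr} for $\omega=\Lambda^{-1/2}$, and let $\gamma=1/(\Lambda\log^2\Lambda)$. By its flatness, $S$ is porous at every point. By its Ahlfors regularity, a ball of radius $r\leq1$ centered on $S$ meets $\lesssim r/\ell$ Whitney squares of side $\ell$, and there are $\lesssim1/\ell$ such squares in all. As $\sum_j\gamma(2^{-j})<\infty$, the set $S^\gamma$ has finite length.

Let $x\in S$, let $r$ be small, and take the line approximating $S\cap B(x,2r)$. The points of $B(x,r)$ in a Whitney square of side $\ell$ are at distance $\lesssim\ell+\omega(r)r$ from it. So, for each $p>2$,
$$\beta_{S^\gamma,p}(x,r)^p\lesssim\omega(r)^p+\sum_{2^{-j}\leq r}\gamma(2^{-j})\Bigl(\frac{2^{-j}}r+\omega(r)\Bigr)^p\lesssim\omega(r)^p+\gamma(r)\lesssim\gamma(r).$$
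With \eqref{eqdust}, this shows that the $\PP$-profile of $S^\gamma$ on $S$ is given by $\gamma^{1/p}$, $p\in\PP$. This is also the profile, at every point, of the rectifiable set of Proposition \ref{propsq} with $a=\gamma$. Hence $\PP$ does not determine rectifiability.

\subsection{Exponents smaller than $2$}
Here the profile will vary from point to point. We compare a Lipschitz graph with a copy in which small pieces have been lifted.

Let $h_0=1$ and $h_k=2^{-(k+5)!}$ for $k\geq1$. Let $\theta_k=c\,k^{-1/2}/\log(k+1)$, with $c$ chosen so that $\sum\theta_k^2=1/4$. Let $a_k\in[\frac1{20k},\frac1{10k}]$ be an integer power of $2$. Then
\begin{equation}\label{eqatheta}
a_k\lesssim_p\theta_k^p\quad\text{for every }p<2.
\end{equation}
The sets $A_k=\{t\in[0,1]:\dist(t/h_k,\Z+\frac12)\leq a_k/2\}$ are independent and have measure $a_k$. Thus almost every $t$ belongs to infinitely many of them.

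Put $f_0=0$ on $[0,1]$. Given $f_{k-1}$, let $G_k$ be the union of the intervals $[jh_{k-1},(j+1)h_{k-1})$ on which $|f_{k-1}'|<1$, and set
$$f_k(t)=f_{k-1}(t)+\chi_{G_k}(t)\,\theta_k\dist(t,2h_k\Z),\qquad g_k=f_k+10\sum_{j=1}^kh_j\chi_{G_j\cap A_j}.$$
Each $f_k$ is $\frac32$-Lipschitz and is affine between consecutive points of $h_k\Z$. By orthogonality $\|f_k'\|_2^2\leq1/4$, so the decreasing sets $G_k$ have an intersection $G$ of measure at least $3/4$. The limits $f,g$ satisfy $|f-f_k|+|g-g_k|\lesssim h_{k+1}$. For $u\in\{f,g\}$, let $S_u$ be the closure of the graph of $u$, and let $\nu_u$ be the image of Lebesgue measure under $t\mapsto x_u(t)=(t,u(t))$.

We check that $\HH^1|_{S_u}\approx\nu_u$. Projecting gives $\nu_u\lesssim\HH^1|_{S_u}$. Let $Z_k$ consist of $h_k\Z\cap[0,1]$ and the endpoints of the components of $A_1,\dots,A_k$, so that $\#Z_k\lesssim1/h_k$. Between consecutive points of $Z_k$, the functions $f_k,g_k$ are affine with bounded slope. So the part of $S_u$ over an interval $J$ is covered by $\lesssim|J|/h_{k+1}+1/h_k$ discs of radius $h_{k+1}$. Letting $k\to\infty$, its length is $\lesssim|J|$. Since $u$ is continuous outside a countable set, $\HH^1|_{S_u}\lesssim\nu_u$ follows.

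By Borel--Cantelli, almost every $t$ satisfies $\dist(t,Z_k)>2h_k^2$ for all large $k$. Fix such a $t$. If $t\notin G$, then $f$ and $g$ are affine near $t$, and we put $m\equiv0$. If $t\in G$, let $\delta_k=\dist(t,h_k\Z)$ and define, for $h_k^2<r\leq h_{k-1}^2$,
$$m(r)=\begin{cases}0&\text{if }r<\delta_k,\\ \theta_k\min(1,h_k/r)&\text{if }r\geq\delta_k.\end{cases}$$
We claim that for $u\in\{f,g\}$ the set $S_u$ is porous at $x=x_u(t)$, and that for $p<2$ and small $r$
\begin{equation}\label{eqmodel}
\beta_{\nu_u,p}(x,r)^p\lesssim m(r)^p+r,\qquad\beta_{\nu_u,p}(x,30r)\gtrsim m(r).
\end{equation}

Only the case $t\in G$ needs proof. Let $h_k^2<r\leq h_{k-1}^2$ with $k$ large. On $J=[t-2h_{k-1}^2,t+2h_{k-1}^2]$, the function $f_k$ is the sum of an affine function and $\theta_k\dist(\cdot,2h_k\Z)$, and
\begin{equation}\label{eqlocal}
f=f_k+O(h_{k+1}),\qquad g=f_k+\text{const}+10h_k\chi_{A_k}+O(h_{k+1}).
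\end{equation}
So $S_u\cap B(x,r)$ lies within $o(r)$ of two $\frac32$-Lipschitz graphs, which gives the porosity.

In the upper bound, the error terms in \eqref{eqlocal} contribute $\lesssim(h_{k+1}/r)^p\leq r$ for large $k$, because $h_{k+1}=h_k^{k+6}$. If $r\geq h_k$, we test with the affine part of $u$. The remaining terms contribute $\lesssim(\theta_k^p+a_k)(h_k/r)^p\lesssim m(r)^p$, by \eqref{eqatheta}. If $r<h_k$, then
\begin{equation}\label{eqsheet}
x_g(t')\in B(x_g(t),r)\quad\text{implies}\quad\chi_{A_k}(t')=\chi_{A_k}(t).
\end{equation}
So only $f_k$ matters. On $[t-r,t+r]$ it is within $\theta_kr$ of an affine function, and it is affine if $r<\delta_k$. This proves the upper bound.

For the lower bound, let $r\geq\delta_k$ and $\rho=\min(r,h_k)/4$. The interval $[t-2r,t+2r]$ contains $\gtrsim r/\rho$ disjoint intervals $I=[v-\rho,v+\rho]$ with $v\in h_k\Z$. They are disjoint from $A_k$. The graph of $u$ over them lies in $B(x,30r)$; when $t\in A_k$, this uses $r\geq\delta_k\geq0.45h_k$. Over each $I$, the graph is within $O(h_{k+1})=o(\theta_k\rho)$ of two adjacent segments whose slopes are bounded and differ by $2\theta_k$. Hence $\int_I\dist(x_u(t'),L)^p\,dt'\gtrsim\rho(\theta_k\rho)^p$ for every line $L$. Summing over $I$ completes the proof of \eqref{eqmodel}.

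Now take $\gamma(r)=r$, $E=S_f^\gamma$ and $F=S_g^\gamma$. The length added in a Whitney square is at most its area. So $E$ and $F$ have finite length, and the length added in a ball of radius $r$ centered on $S_u$ is $\lesssim r^2$. By \eqref{eqdust} and \eqref{eqmodel},
$$\beta_{S_u^\gamma,p}(x_u(t),r)^p\lesssim m(r)^p+r\lesssim\beta_{S_u^\gamma,p}(x_u(t),30r)^p$$
for both choices of $u$ and small $r$. Thus, for almost every $t$, the $\PP$-profile of $F$ at $x_g(t)$ equals that of the rectifiable set $E$ at $x_f(t)$.

However, $F$ is not rectifiable. For almost every $t\in G$ there are infinitely many $k$ with $t\in A_k$, and for the large ones \eqref{eqsheet} gives $\nu_g(B(x_g(t),h_k/2))\leq a_kh_k$. So $S_g$ has zero lower density on a subset of positive length. This proves the ``only if'' part of Theorem \ref{teofam}.

\section{Rectifiability of measures with square summable $\beta_p$ coefficients}\label{sec5}

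We now prove Theorem \ref{teopos}. An $n$-rectifiable measure has, almost everywhere, a positive finite density and an approximate tangent plane. This gives (ii)--(iv), while \eqref{eqsq} and (i) follow from Theorem A and \eqref{eqcomp}. It remains to prove the sufficiency.

We regard $\mu$ as a Borel regular outer measure, so the sets below need not be measurable. Write $\beta=\beta_{\mu,p}$, and let $L(x,r)$ be a minimizing plane for $\beta(x,r)$ which meets $B(x,r)$. Fix $0<\delta<1$. Implicit constants and those denoted by $C$ may depend on $d,p,\delta$.

\subsection{Preliminaries for the proof of Theorem \ref{teopos}}

We call $B(x,r)$ \emph{spread} if
$$\mu\bigl(\{y\in B(x,r):\dist(y,V)>\delta r\}\bigr)\geq\delta r^n\quad\text{for every affine $(n-1)$-plane }V.$$
Such balls play the role of the good balls of \cite{ENV}. Two $n$-planes $L,L'$ are \emph{$t$-close} at $B(x,r)$ if $\dist(z,L')\leq t(r+|z-x|)$ for all $z\in L$, and likewise with $L,L'$ interchanged. For $t\leq1$ this relation is transitive up to a constant factor in $t$.

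\begin{lemma}\label{lemplanes}
Let $B(x,r)$ be spread, $0<t\leq t_0(\delta,d)$, and let $L,L'$ be $n$-planes such that
$$\mu\bigl(\{y\in B(x,r):\max(\dist(y,L),\dist(y,L'))>tr\}\bigr)<\delta r^n.$$
Then $L$ and $L'$ are $Ct$-close at $B(x,r)$.
\end{lemma}

\begin{proof}
The points of $B(x,r)$ within $tr$ of both planes do not all lie within $\delta r$ of any one $(n-1)$-plane. So we can choose among them $y_0,\dots,y_n$, each at distance more than $\delta r$ from the affine span of the previous ones. If $t_0$ is small, their projections $z_0,\dots,z_n$ on $L$ span a simplex of volume $\gtrsim r^n$ and diameter at most $2r$. Every $z\in L$ is then an affine combination of the $z_i$ with coefficients $\lesssim1+|z-x|/r$. Since $\dist(z_i,L')\leq2tr$, we get $\dist(z,L')\lesssim t(r+|z-x|)$. The other inequality is symmetric.
\end{proof}

Conditions (i)--(iv) are used only in the next lemma. The treatment of (i) is related to the estimate of the points far from the approximating planes in \cite{AT}.

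\begin{lemma}\label{lemcenter}
For $\mu$-a.e.\ $x$ and every $\ve>0$ there is $r_0>0$ such that $\dist(x,L(x,r))\leq\ve r$ whenever $r\leq r_0$ and $B(x,r)$ is spread.
\end{lemma}

\begin{proof}
By \eqref{eqsq} and \eqref{eqmono}, $\beta(x,r)\to0$. Below, $r$ tends to $0$ through radii for which $B(x,r)$ is spread, and $\ve<1$.

If $\dist(x,L(x,r))>\ve r$ along a sequence, Chebyshev's inequality gives $\mu(B(x,\ve r/2))=o(r^n)$, while $\mu(B(x,r))\geq\delta r^n$. This is incompatible with (ii) and with (iii). Under (iv), Chebyshev's inequality and Lemma \ref{lemplanes} show that $L(x,r)$ is $o(1)$-close at $B(x,r)$ to a plane through $x$, which is enough.

Consider (i). By \eqref{eqcomp} we may take $s$ to be an integer, so it suffices to treat a bounded Borel set $G$ on which $\int_0^1\beta_{\mu,s}(x,t)^s\frac{dt}t\leq M$ for fixed $s,M$. For a dyadic cube $Q$ of side $\ell\leq1/(6\sqrt d)$, let $L_Q$ be an $n$-plane minimizing $e(Q)=\int_{3Q}(\dist(y,L_Q)/\ell)^s\,d\mu(y)$. Then
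\begin{equation}\label{eqeQ}
e(Q)\lesssim_s\ell^n\int_{3\sqrt d\,\ell}^{6\sqrt d\,\ell}\beta_{\mu,s}(x,t)^s\,\frac{dt}t\quad\text{for all }x\in3Q.
\end{equation}
Call $Q$ heavy if $\mu(G\cap3Q)\geq2^{-n-1}\delta\ell^n$. Average \eqref{eqeQ} over $G\cap3Q$, and use the bounded overlap of the cubes $3Q$ of a given size. This gives
$$\int\sum_{Q\text{ heavy}}\chi_Q(x)\Bigl(\frac{\dist(x,L_Q)}{\ell(Q)}\Bigr)^sd\mu(x)\leq\sum_{Q\text{ heavy}}e(Q)\lesssim_sM\mu(G)<\infty.$$
Let $x\in G$ be a point of $\mu$-density of $G$ at which the sum in the integrand is finite. If $B(x,r)$ is spread and $r$ is small, the cube $Q\ni x$ with $r\leq\ell(Q)<2r$ is heavy. So $\dist(x,L_Q)=o(r)$. By \eqref{eqeQ}, $e(Q)=o(r^n)$. Chebyshev's inequality and Lemma \ref{lemplanes} now show that $L_Q$ and $L(x,r)$ are $o(1)$-close at $B(x,r)$, and the lemma follows.
\end{proof}

\subsection{A covering lemma}

Given $\ve>0$, call a pair $(F,R)$ \emph{admissible} if $F\subset\R^d$ is nonempty, $R>0$, $\diam F\leq R$, and every $x\in F$ satisfies
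\begin{equation}\label{eqadm}
\int_0^{100R}\beta(x,r)^2\,\frac{dr}r\leq\ve^2,\qquad\dist(x,L(x,r))\leq\ve r\ \text{ if $r\leq R$ and $B(x,r)$ is spread.}
\end{equation}
Graphs below are taken over arbitrary $n$-planes.

\begin{lemma}\label{lemcover}
There are $C_0=C_0(d)\geq1$ and $\ve=\ve(d,p,\delta)>0$ with the following property. If $(F,R)$ is admissible, there are a $2$-Lipschitz graph $\Gamma$, a set $Z$, and countably many nonempty sets $F^i\subset F$ and numbers $R_i>0$, with $\diam F^i\leq R_i$, such that
$$F\subset\Gamma\cup Z\cup\bigcup_iF^i,\qquad\mu(Z)\leq C_0\delta R^n,\qquad\sum_iR_i^n\leq C_0\delta R^n,$$
and $\dist(x,\Gamma)\leq2R_i/\delta$ for all $x\in F^i$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Directly from the definition,
\begin{equation}\label{eqthin}
\begin{gathered}
\text{a ball of radius $\rho$ which is not spread is the union of a set of measure}\\
\text{less than $\delta\rho^n$ and at most $C(d)\,\delta^{1-n}$ sets of diameter at most $\delta\rho$.}
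\end{gathered}
\end{equation}
If $B(x,1)$ is not spread for some $x\in F$, this proves the lemma, with $\Gamma$ any $n$-plane through $x$. So assume that all these balls are spread. Choose coordinates $x=(x',x'')\in\R^n\times\R^{d-n}$ in which $L(x_0,1)=\R^n\times\{0\}$ for some $x_0\in F$. We denote balls in $\R^n$ by $D(z,r)$.

\medskip
\noindent{\bf The stopping time.}
Put $r_k=2^{-k}$ and $b_k(x)=\beta(x,50r_k)$. By \eqref{eqmono} and \eqref{eqadm}, $\sum_{k\geq0}b_k(x)^2\lesssim\ve^2$ on $F$. Suppose that $x,y\in F$, $|x-y|\leq40r_k$, $j,l\in\{k,k+1\}$, and that $B(x,r_j)$ and $B(y,r_l)$ are spread. Then
\begin{equation}\label{eqclose}
L(x,r_j)\text{ and }L(y,r_l)\text{ are $Cb_k(x)$-close at }B(x,r_k).
\end{equation}
Indeed, each of them is $Cb_k(x)$-close to $L(x,50r_k)$, by \eqref{eqmono}, Chebyshev's inequality and Lemma \ref{lemplanes}.

Let $F_k$ be the set of $x\in F$ such that, for all $0\leq j\leq k$, the ball $B(x,r_j)$ is spread and $L(x,r_j)$ is the graph of an affine map $A_{x,j}:\R^n\to\R^{d-n}$ with $|\nabla A_{x,j}|\leq1$ in operator norm. By \eqref{eqclose}, $F_0=F$. We claim that
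\begin{equation}\label{eqgraph}
x,y\in F_k,\quad|x'-y'|\leq10r_k\quad\Longrightarrow\quad|x-y|\leq20r_k.
\end{equation}
This is clear for $k=0$. For $k\geq1$, the previous case gives $|x-y|\leq40r_k$. By \eqref{eqadm} and \eqref{eqclose}, both points are then within $C\ve r_k$ of the graph of $A_{x,k}$. So $|x-y|\leq(10\sqrt2+C\ve)r_k\leq20r_k$.

\medskip
\noindent{\bf The graph.}
Choose a finite set $X_k\subset F_k$ that projects bijectively onto a maximal $r_k$-separated subset of the projection of $F_k$ to $\R^n$. Let $U_k$ be the open $3r_k$-neighborhood of this projection of $F_k$, and $W_k=\bigcup_{y\in X_k}D(y',5r_k)$. Note that $W_k\subset U_{k-1}$ for $k\geq1$. Take smooth functions $\varphi_{y,k}$, $y\in X_k$, supported in $D(y',5r_k)$, with sum $1$ on $U_k$ and $|\nabla^m\varphi_{y,k}|\lesssim r_k^{-m}$ for $m=0,1,2$. Define
$$f_{-1}=0,\qquad f_k=f_{k-1}+v_k,\qquad v_k=\sum_{y\in X_k}\varphi_{y,k}\,(A_{y,k}-f_{k-1}).$$
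On $U_k$ we have $f_k=\sum_y\varphi_{y,k}A_{y,k}$. So \eqref{eqclose} and \eqref{eqgraph} give, for $x\in F_k$ and $m=0,1,2$,
\begin{equation}\label{eqfk}
|\nabla^m(f_k-A_{x,k})|\lesssim b_k(x)\,r_k^{1-m}\quad\text{on }U_k\cap D(x',5r_k).
\end{equation}
Let $H_k=\sum_{m=0}^2r_k^{m-1}|\nabla^mv_k|$. It vanishes outside $W_k$, and $H_0\lesssim\ve$. For $k\geq1$ and $x\in F_k$, write
$$A_{y,k}-f_{k-1}=(A_{y,k}-A_{x,k-1})+(A_{x,k-1}-f_{k-1}).$$
Estimate the first term by \eqref{eqclose} and \eqref{eqgraph}, and the second by \eqref{eqfk}, using $W_k\subset U_{k-1}$. We obtain $H_k\lesssim b_{k-1}(x)$ on $D(x',5r_k)$.

If $z\in W_k$, there is $x\in X_k$ with $z\in D(x',5r_k)$, and this same $x$ can be used to bound $H_j(z)$ for every $1\leq j\leq k$. Hence
\begin{equation}\label{eqH}
\sum_kH_k(z)^2\lesssim\ve^2\quad\text{for all }z\in\R^n.
\end{equation}
In particular $f_k$ converges uniformly to a function $f$, and $|f-f_k|\lesssim\ve r_k$. On $W_k$ we have $|\nabla f_k|\leq|\nabla f_{k-1}|+H_k\leq1+C\ve$ by \eqref{eqfk}, and elsewhere $\nabla f_k=\nabla f_{k-1}$. By induction the $f_k$, and hence $f$, are $2$-Lipschitz. Let $\Gamma$ be the graph of $f$.

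For $j\leq k$, integration by parts gives
$$\Bigl|\int\nabla v_j\cdot\nabla v_k\Bigr|=\Bigl|\int\Delta v_j\cdot v_k\Bigr|\lesssim2^{j-k}\|H_j\|_2\|H_k\|_2.$$
All the $H_k$ are supported in $D(x_0',6)$. Summing and using \eqref{eqH},
\begin{equation}\label{eqenergy}
\|\nabla f\|_2^2\lesssim\sum_k\|H_k\|_2^2\lesssim\ve^2.
\end{equation}
Finally, by \eqref{eqfk} and \eqref{eqadm}, for $x\in F_k$ we have
\begin{equation}\label{eqnear}
|f-A_{x,k}|\lesssim\ve r_k\ \text{ on }D(x',r_k),\qquad|x''-f(x')|\lesssim\ve r_k.
\end{equation}
Thus $\bigcap_kF_k\subset\Gamma$.

\medskip
\noindent{\bf The stopping balls.}
For $x\in F_k\setminus F_{k+1}$ put $\rho(x)=r_{k+1}$. By the $5r$-covering theorem, $F\setminus\bigcap_kF_k$ is covered by balls $B_j=B(x_j,\rho_j)$, $\rho_j=\rho(x_j)$, such that the balls $\frac15B_j$ are disjoint. By \eqref{eqnear}, the part of $\Gamma$ over $D_j=D(x_j',\rho_j/100)$ lies in $\frac15B_j$. So the $D_j$ are disjoint subsets of $D(x_0',2)$, and
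$$\sum_j\rho_j^n\leq200^n,\qquad\dist(\cdot,\Gamma)\leq2\rho_j\ \text{ on }B_j.$$

Apply \eqref{eqthin} to each $B_j$ which is not spread. Let $Z$ be the union of the sets of small measure, so that $\mu(Z)\leq200^n\delta$. The nonempty intersections of $F$ with the sets of small diameter are included among the $F^i$, with $R_i=\delta\rho_j$. They contribute at most $C(d)200^n\delta$ to $\sum R_i^n$.

Suppose that $B_j$ is spread, with $x_j\in F_k\setminus F_{k+1}$. Then $|\nabla A_{x_j,k}|\geq1/2$, since otherwise \eqref{eqclose} would give $x_j\in F_{k+1}$. By \eqref{eqnear} and the divergence theorem, the mean of $\nabla f$ over $D_j$ differs from $\nabla A_{x_j,k}$ by at most $C\ve$. Hence $\rho_j^n\lesssim\int_{D_j}|\nabla f|^2$. We include $F\cap B_j$ among the $F^i$, with $R_i=2\rho_j$. By \eqref{eqenergy}, these sets contribute at most $C\ve^2\leq\delta$ to $\sum R_i^n$, if $\ve$ is small.
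\end{proof}

\begin{lemma}\label{lemiter}
Suppose that $C_0\delta\leq1/2$, and let $\ve$ be as in Lemma \ref{lemcover}. If $(F,R)$ is admissible, there is a countable union $\Sigma$ of Lipschitz graphs such that $\mu(F\setminus\Sigma)\leq2C_0\delta R^n$.
\end{lemma}

\begin{proof}
The pairs $(F^i,R_i)$ given by Lemma \ref{lemcover} have $R_i\leq R$, so they are admissible and we can iterate. We obtain a tree of pairs $(F^\alpha,R_\alpha)$, each with its graph $\Gamma_\alpha$ and its set $Z_\alpha$. The sum of $R_\alpha^n$ over generation $m$ is at most $2^{-m}R^n$. Hence $\mu(\bigcup_\alpha Z_\alpha)\leq2C_0\delta R^n$. Put $\Sigma=\bigcup_\alpha\Gamma_\alpha$. By \eqref{eqdens}, it suffices to show that, for each $M>0$, the set
$$Y=\Bigl\{x\in F\setminus\Bigl(\Sigma\cup\bigcup_\alpha Z_\alpha\Bigr):\ \liminf_{t\to0}t^{-n}\mu(B(x,t))<M\Bigr\}$$
is $\mu$-null.

For each $x\in Y$ fix an infinite branch $\alpha_0(x),\alpha_1(x),\dots$ of the tree whose sets all contain $x$. Fix $m$. By Vitali's covering theorem for Radon measures \cite[Theorem 2.8]{Mattila}, almost all of $Y$ is covered by disjoint balls $B(x,t)$ with $x\in Y$, $t\leq R_{\alpha_m(x)}$ and $\mu(B(x,t))\leq Mt^n$. For each ball choose $l\geq m$ such that $\alpha=\alpha_l(x)$ and $\alpha'=\alpha_{l+1}(x)$ satisfy $R_{\alpha'}<t\leq R_\alpha$.

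If $t\geq4R_{\alpha'}/\delta$, then $\dist(x,\Gamma_\alpha)\leq t/2$, and the ball contains the part of $\Gamma_\alpha$ over a disc of radius $t/10$. For a given $\alpha$, these discs are disjoint and lie in a disc of radius $2R_\alpha$. So the corresponding sum of $t^n$ is at most $20^nR_\alpha^n$.

If $t<4R_{\alpha'}/\delta$, we use that $B(x,t)\supset F^{\alpha'}$. By disjointness, each $\alpha'$ occurs for at most one ball, and for that ball $t^n\lesssim R_{\alpha'}^n$.

Altogether $\mu(Y)\leq M\sum t^n\lesssim M2^{-m}R^n$. Now let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{teopos}}

By exhaustion, there is a countable union $\Sigma_0$ of Lipschitz graphs such that $\mu(\Gamma\setminus\Sigma_0)=0$ for every Lipschitz graph $\Gamma$. Suppose that $\mu(\R^d\setminus\Sigma_0)>0$. By \eqref{eqdens}, for some $\tau\in(0,1)$ the set
$$N=\Bigl\{x\notin\Sigma_0:\ \limsup_{r\to0}r^{-n}\mu(B(x,r))>\tau\Bigr\}$$
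has positive measure. Take $\delta=2^{-n-2}\tau/C_0$ and the corresponding $\ve$. By \eqref{eqsq} and Lemma \ref{lemcenter}, there are $R_0>0$ and a set $N'\subset N$ of positive measure on which \eqref{eqadm} holds with $R=R_0$.

By the density theorem, applied to a Borel hull of $N'$, there are $x\in N'$ and $r\leq R_0/2$ such that $F=N'\cap B(x,r)$ satisfies $\mu(F)>\tau r^n/2$. The pair $(F,2r)$ is admissible, and $F$ meets every Lipschitz graph in a null set. So Lemma \ref{lemiter} gives
$$\mu(F)\leq2C_0\delta(2r)^n=\tau r^n/2,$$
a contradiction. Hence $\mu$ is carried by $\Sigma_0$.

It remains to check absolute continuity. Let $\Gamma$ be a $\lambda$-Lipschitz graph, and let $\nu$ be the projection of $\mu|_\Gamma$ to its base plane. For $x\in\Gamma$ we have $\nu(D(x',t))\leq\mu(B(x,(1+\lambda)t))$. By \eqref{eqdens}, the lower derivative of $\nu$ with respect to $\mathcal L^n$ is finite $\nu$-a.e. This implies $\nu\ll\mathcal L^n$ \cite[Theorem 2.12]{Mattila}, and therefore $\mu|_\Gamma\ll\HH^n$. So $\mu$ is $n$-rectifiable. This completes the proofs of Theorems \ref{teopos} and \ref{teofam}. \qed

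\end{document}
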